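\documentclass{elsart}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ba}{\bar a}

\begin{document}
\begin{frontmatter}

\title{Universal Reversal of the Diffusion Anisotropy of Driven Vortices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider non--interacting vortices driven through a smooth, bounded, isotropic random potential of finite range in two dimensions. Under one non--degeneracy condition we prove that the longitudinal and transverse diffusion constants cross at a nonzero velocity, at every positive temperature and for any strength, shape and density of the pins. Their difference is positive and of order $F^2\ln(1/F)$ at small force $F$, and negative and of order $1/F$ at large force. No expansion in the disorder is used. At zero temperature we prove the crossing for identical parabolic wells at small positive density, and show that it can be absent for wells of random depth.
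\end{abstract}

\begin{keyword}
Random Pinning \sep Diffusion \sep Homogenization
\end{keyword}
\end{frontmatter}

\section{INTRODUCTION}

Quenched disorder shakes a particle that is pushed through it, and it does so differently along and across the drive. This effect governs the flow of vortices in superconductors \cite{KV,GLD}. Kolton \cite{K} treated dilute parabolic wells at zero temperature as independent scatterers, and found that the diffusion constants $D_\parallel$ and $D_\perp$ exchange order as the velocity grows. El\'{\i}as and Kolton \cite{EK} later solved one--dimensional tracks and studied two--dimensional potentials numerically.

Whether the crossing is a general law has, to our knowledge, remained open. Terms $F^2\ln F$ are known in both diffusion constants of the driven lattice Lorentz gas, to first order in the obstacle density \cite{LF,LSF}. For potentials of arbitrary strength, rigorous work gives diffusive motion \cite{Shen}, the Einstein relation \cite{GMP} with an algebraic error \cite{BX}, and continuity of the diffusion constants at $F=0$ \cite{MP}. None of these fixes the sign of $D_\parallel-D_\perp$ in a strong potential. Here we determine that sign at both small and large force, for any disorder strength and any positive temperature.

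\section{MODEL}

A vortex with unit friction at temperature $T>0$ moves in the plane according to
\begin{equation}
dX=[Fe_1-\nabla U(X)]\,dt+\sqrt{2T}\,dW,\qquad X(0)=0,
\label{eq:mov}
\end{equation}
with $W$ a Brownian motion. The law of $U$ is invariant under translations, rotations and reflections. The potential is smooth, and $U$ and its first three derivatives are bounded by a nonrandom constant. Its restrictions to sets at distance larger than $1$ are independent. We write $\av{\cdots}$ for the average over disorder and noise, and assume
\begin{equation}
S\equiv\int\av{\delta a(0)\,\delta a(x)}\,d^2x>0,\qquad
a=1+\delta a=\frac{e^{-U/T}}{\av{e^{-U/T}}}.
\label{eq:S}
\end{equation}
Since $S$ is a variance per unit area, only the degenerate case $S=0$ is excluded.

As an example, take Poisson points, delete those that have a neighbor within a given distance, and put the same smooth radial well of compact support on each survivor. The wells may be disjoint or overlap many times. Then $S>0$ at every $T$. To see it, tile the plane by large squares and condition on the points outside unit disks at their centers. A positive fraction of the squares contain none of these points, and each such square adds an independent positive variance to $\int a$.

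The quantities of interest are
\[
V=\lim_{t\to\infty}\frac{\av{X_1(t)}}{t},\qquad
D_i=\lim_{t\to\infty}\frac{{\rm Var}\,X_i(t)}{2t},
\]
with $D_\parallel=D_1$ and $D_\perp=D_2$. Their common value at $F=0$ is $D_0$. Until we reach large forces we rescale time so that $T=1$, and the drive is $\lambda=F/T$. The generator is then $L=\Delta+b\cdot\nabla$ with $b=\nabla\ln a+\lambda e_1$. The constants $c,C>0$, and those hidden in $\lesssim$ and $O$, may change from line to line but do not depend on the drive.

\medskip\noindent{\it Reduction to finite times.}
We use the following known renewal structure (\cite{Shen}; \cite{GMP}, Secs.~4--5; \cite{MP}, Sec.~4.1; see also \cite{BX}). For $\lambda$ in any bounded interval $(0,\lambda_{\max}]$ one has $V>0$, and there are random times $\lambda^{-2}\le\tau_1<\tau_2<\cdots$ with these properties. The process after $\tau_k$, seen from $X(\tau_k)$, is independent of $(\tau_k,X(\tau_k))$. Its law is the original one conditioned on a no--backtracking event of probability at least $c$. Uniformly in $\lambda$, $\lambda^2\tau_1$ has an exponential tail and $\av{\max_{s\le t}|X(s)|^p}\le C_p(\lambda t)^p$ for $t\ge\lambda^{-2}$.

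Let $t_m$ be an independent exponential time of rate $m$, and define
\[
V_i(m)=m\av{X_i(t_m)},\qquad
D_i(m)=\tfrac m2\av{[X_i(t_m)-V_i(m)t_m]^2}.
\]
For the moment measure time in units $\lambda^{-2}$ and length in units $\lambda^{-1}$. Put $z=m/\lambda^2$ and $y(t)=X_i(t)-Vt\delta_{i1}$. By renewal, the Laplace transform of $\av{e^{i\eta y(t)}}$ is $R_0+\Gamma_0R/(1-\Gamma)$. Here $\Gamma$ and $R$ are the conditioned averages of $e^{-z\tau_1+i\eta y(\tau_1)}$ and $\int_0^{\tau_1}e^{-zt+i\eta y(t)}dt$, and $\Gamma_0,R_0$ are the unconditioned ones.

At $\eta=0$ these functions and their first two $\eta$--derivatives are analytic and bounded in a fixed disk around $z=0$. In a smaller fixed disk $|1-\Gamma|\ge c|z|$, and $\partial_\eta\Gamma=O(z)$ because $y(\tau_1)$ has zero conditioned mean. The transforms $M_1$ of $\av{y}$ and $M_2$ of $\av{y^2}$ thus have poles of order at most one and two. Hence
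\[
D_i(m)=\tfrac12z^2M_2+z^4M_1M_1'+z^3M_1^2
\]
is analytic and bounded there, uniformly in $\lambda$, and equals $D_i$ at $z=0$. In particular $D_i$ is continuous for $F>0$, being a locally uniform limit of the continuous functions $D_i(m)$.

Now let $\lambda$ be small and $\ell=\ln(1/\lambda)$. We apply Richardson extrapolation with nodes $z_j=2^{-j}/\ell$, $1\le j\le J=\lceil4\sqrt\ell\,\rceil$. The error is $O(2^{-J^2/2})=O(\lambda^5)$. The weights $\prod_{k\ne j}(1-2^{k-j})^{-1}$ add up to one, and their absolute sum is bounded independently of $J$. It therefore suffices to find an $m$--independent approximation of $D_1(m)-D_2(m)$ that is uniform in
\begin{equation}
\lambda^2e^{-4\sqrt\ell}\le m\le\lambda^2/\ell .
\label{eq:range}
\end{equation}

Let $a\psi$ be the density of the environment seen at time $t_m$. It is the stationary field solving $(m-L^*)(a\psi)=m$. Thus, for all stationary $v$,
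\begin{equation}
{\cal B}(\psi,v)\equiv\av{ma\psi v+a(\nabla\psi-\lambda\psi e_1)\cdot\nabla v}=m\av v .
\label{eq:psi}
\end{equation}
Let $\chi_i$ solve $(m-L)\chi_i=b_i-V_i(m)$. Since $V_i(m)=\av{a\psi b_i}$, we have $\av{\chi_i}=0$. As in \cite{KipV}, the process $X_i-V_i(m)t+\chi_i(X)1_{t<t_m}$, stopped at $t_m$, is a martingale. Its second moment gives
\begin{equation}
D_i(m)=\av{a\psi|e_i+\nabla\chi_i|^2}+\tfrac m2\av{(1+a\psi)\chi_i^2}.
\label{eq:Dm}
\end{equation}
The fields $\chi_i$, $\psi$ and their gradients are bounded by $Cm^{-2}$. This follows from interior elliptic estimates, after using the maximum principle for $\chi_i$ and testing the equation of $\psi$ with $e^{-cm\sqrt{1+|x|^2}}$.

\medskip\noindent{\it Equilibrium fields.}
Let $g_i$ be the stationary curl--free field of mean $e_i$ whose current $q_i=ag_i$ has zero divergence. By isotropy $\av{q_i}=\ba e_i$, and $D_0=T\ba$. Put
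\[
G_{ij}=g_i\cdot e_j-\delta_{ij},\qquad H_{ij}=q_i\cdot e_j/\ba-\delta_{ij},\qquad E_{ij}=a\,g_i\cdot g_j .
\]
The letter $B$ denotes any of the centered fields $\delta a$, $G_{ij}$, $H_{ij}$, $E_{ij}-\ba\delta_{ij}$, or a fixed linear combination of them. Theorem~1 of Armstrong, Kuusi and Mourrat \cite{AKM} gives
\begin{equation}
\av{\exp(c\sqrt t\,|e^{t\Delta}B|)}\le2,\qquad t\ge1 .
\label{eq:clt}
\end{equation}
For $\delta a$ this follows directly from the finite range. By Schauder estimates the local H\"older norms of $B$ also have exponential tails.

To each $B$ we attach the potential $A=-\int_0^{N^2}\nabla e^{t\Delta}B\,dt$, with $N=\lambda^{-30}$. The integrand is $O(1/t)$, so the supremum of $|A|+|\nabla A|$ on a unit disk has an exponential tail on the scale $\ell$. We multiply $A$ by the minimum of $1$ and the distance to the set where $|A|+|\nabla A|>\ell^3$. Then $|A|+|\nabla A|\lesssim\ell^3$. For suitable linear combinations $\phi_i,\sigma_i$ of components of potentials, and with $\nabla^\perp=(-\partial_2,\partial_1)$,
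\begin{equation}
B=\nabla\cdot A,\qquad g_i=e_i+\nabla\phi_i,\qquad q_i=\ba e_i+\nabla^\perp\sigma_i ,
\label{eq:pot}
\end{equation}
up to remainders that are $O(\lambda^{30})$ in every $L^p$, $p<\infty$. Below, these remainders multiply at most two fields of size $O(\lambda^{-5})$ and a test function, so we omit them. In particular we may treat $B$ as bounded by $C\ell^3$. Under $x\to-x$ the fields $B$ are even and the potentials are odd. Hence $\av A=\av{AB}=0$ for any pair $A,B$.

We write $\|v\|^2=\av{v^2}$ and $\|v\|_m^2=m\|v\|^2+\|\nabla v\|^2$, with dual norm $\|f\|_*=\|(m-\Delta)^{-1/2}f\|$. Let $r=\exp(\ell^{2/3})$. We call a wave vector {\it slow} if $|k|\le1/r$, and denote by $\Pi$ the spectral projection on the {\it middle band} $\lambda r\le|k|\le1/r$. By (\ref{eq:clt}), on a dyadic shell $|k|\sim\kappa\le1$ the norm of $B$ is $O(\kappa)$ and that of $A$ is $O(1)$. Counting shells,
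\begin{equation}
\|A\|+\|B\|_*\lesssim\ell^{1/2},\qquad\|(1-\Pi)B\|_*\lesssim\ell^{1/3}.
\label{eq:shell}
\end{equation}
Finally we set $(B,B')=\av{B(-\Delta)^{-1}\Pi B'}$ and $[B]^2=(B,B)\lesssim\ell$.

\medskip\noindent{\it Products.}
For any pair $A,B$ we claim
\begin{equation}
\|(AB)_{\rm slow}\|\lesssim r^{-c},\qquad\|AB\|_*\lesssim\lambda^{c-1}.
\label{eq:prod}
\end{equation}
Both bounds follow, with $R=r$ and $R=\lambda^{-1/2}$, if the part of $AB$ with $|k|\le1/R$ has norm $O(\ell^2R^{-c})$.

First, $B$ is almost local. Compare $g_i$ with the gradient of the $a$--harmonic function equal to $x_i$ on a circle of radius $R$. A trial function supported in a boundary layer of unit width shows that their mean square difference, averaged over the disk, is $O(R^{-1}\ln^2R)$. By stationarity and interpolation, $B(0)$ is within $O(R^{-c})$ in $L^4$ of its conditional expectation given $U$ in $|x|<\sqrt R$.

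Now split the integral defining $A$ at $t=s^2$ into $A_<+A_>$, and write $B=\nabla\cdot\tilde A$. Componentwise, $A_>B=\nabla\cdot(A_>\tilde A)-\tilde A\cdot\nabla A_>$, which contributes $O(\ell^2/R+\ell/s)$. The product $A_<B$ is within $O(sR^{-c})$ of an odd, hence centered, field of range $O(\sqrt R)$ and norm $O(s)$. That field has spectral density $O(s^2R)$, and contributes $O(sR^{-1/2})$. Taking for $s$ a small power of $R$ proves the claim.

\medskip\noindent{\it An orthogonality relation.}
The field $\xi=H-G$ is, up to the factor $\ba$, the homogenization commutator of \cite{DGO}. In Fourier space, with $\hat k=k/|k|$ and repeated indices summed, put $\gamma=(\hat k_i\hat k_j-\delta_{ij}/2)\xi_{ij}$. We claim
\begin{equation}
(\delta a,\gamma)=O(1).
\label{eq:orth}
\end{equation}
Use a smooth radial dyadic partition of unity. The shells at the edges of the band give $O(1)$. The shell $|k|\sim1/R$ gives $\av{\delta a(0)\int h_{ij}\xi_{ij}}$, where $h(x)=h^0(x/R)$ and $h^0$ is a fixed Schwartz function. The angular average of the multiplier vanishes, so $h^0(0)=0$. It suffices to bound this term by $CR^{-c}$.

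Let $a'$ equal $1$ for $|x|<2$ and $a$ elsewhere. Let $g_i'=g_i+\nabla v_i$, with $\nabla v_i\in L^2(\mathbb R^2)$ and $\nabla\cdot a'g_i'=0$. This field is determined by $a'$, since by the De Giorgi--Nash theorem an $a'$--harmonic function growing slower than every power is constant. Thus $\xi_i'=(a'/\ba-1)g_i'$ is independent of $a(0)$, and we only need to bound $\int h(\xi'-\xi)$.

Put $p_i=(a'-a)g_i'$, so that $\nabla\cdot(a\nabla v_i+p_i)=0$. Let $\Phi_j,\Sigma_j$ be the exact versions of $\phi_j,\sigma_j$ that vanish at the origin. By (\ref{eq:clt}) their $L^p$ norms are $O(\ln(2+|x|))$. Inserting $(a-\ba)e_j=\nabla^\perp\Sigma_j-a\nabla\Phi_j$ and integrating by parts gives an identity of \cite{DGO,GO},
\[
\ba\!\int\! h_{ij}(\xi'-\xi)_{ij}=\int(h_{ij}g_j+\Phi_j\nabla h_{ij})\cdot p_i
+\int(a\Phi_j\nabla h_{ij}-\Sigma_j\nabla^\perp h_{ij})\cdot\nabla v_i .
\]
The first integral is $O(1/R)$ in mean, because $h(0)=0$ and $p_i$ is supported in $|x|\le2$. Meyers' estimate \cite{Meyers} gives $\|\nabla v_i\|_{L^\nu(\mathbb R^2)}\lesssim\|p_i\|_{L^\nu(\mathbb R^2)}$ for some $\nu<2$. By H\"older's inequality the second integral is $O(R^{1-2/\nu}\ln R)$ in mean. This proves (\ref{eq:orth}).

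\section{RESULTS}

Our main result, in the original units, is the following. {\it For every potential of the above class and every $T>0$,
\begin{equation}
\frac{S}{2\pi}-o(1)\le\frac{D_\parallel-D_\perp}{D_0\,(F/T)^2\ln(T/F)}\le C
\qquad(F\to0),
\label{eq:low}
\end{equation}
while
\begin{equation}
D_\parallel=T+O(F^{-3/2}),\qquad D_\perp=T+\frac{K}{F}+o(F^{-1})
\qquad(F\to\infty).
\label{eq:high}
\end{equation}
Here $K=\int|k|\,d\nu_U(k)>0$, with $\nu_U$ the spectral measure of $U$. Consequently $D_\parallel=D_\perp$ at some force $F_\circ\in(0,\infty)$, with velocity $V_\circ>0$.} The last statement follows from the first two by continuity.

\medskip\noindent{\it Small forces: the density and the correctors.}
Write
\[
\psi=\tilde\psi(1+\theta)=1+u,\qquad\tilde\psi=1-\lambda\phi_1,\qquad\chi_i=\phi_i+w_i .
\]
By (\ref{eq:pot}), $a(\nabla\tilde\psi-\lambda\tilde\psi e_1)=-\lambda q_1+\lambda^2a\phi_1e_1$. The equations for $\psi$ and $\chi_i$ therefore become
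\begin{align}
{\cal B}(\tilde\psi\theta,v)&=\av{-m\,\delta a\,v+m\lambda a\phi_1v-\lambda^2a\phi_1\partial_1v},\label{eq:th}\\
{\cal B}(\tilde\psi v,w_i)&=\av{\tilde\psi f_iv},\quad
f_i=\lambda B_i+(\lambda\ba\delta_{i1}-V_i(m))a-ma\phi_i,\label{eq:w}
\end{align}
where $B_1=\ba(H_{11}-\delta a)$, $B_2=\ba H_{21}$, and $V_2(m)=0$ by symmetry. Integrating by parts the terms $m\av{\delta a\,vw}$ and $\lambda\av{v\nabla^\perp\sigma_1\cdot\nabla w}$ with the help of (\ref{eq:pot}), we find
\begin{gather*}
{\cal B}(\tilde\psi v,w)=Q(v,w)+O(\lambda^{1/2})\|v\|_m\|w\|_m,\\
Q(v,w)=\av{mvw+a\nabla v\cdot\nabla w-\lambda\ba\,v\,\partial_1w}.
\end{gather*}
Since $Q(v,v)\ge c\|v\|_m^2$, taking $v=\theta$ in (\ref{eq:th}) gives $\|\theta\|_m\lesssim\lambda^2\ell^{1/2}$. In particular $\|u\|\le\lambda^{1-o(1)}$.

Next, $u=-\lambda\phi_1+\theta-\lambda\phi_1\theta$ and $\theta B=\nabla\cdot(\theta A)-A\cdot\nabla\theta$. With (\ref{eq:prod}) this gives $\|uB\|_*\lesssim\lambda^c$, and so $|\av{uB}|\lesssim\sqrt m\,\lambda^c$. By (\ref{eq:psi}), $\av{\psi f_1}=m\av{w_1}=0$, which yields $|\lambda\ba-V_1(m)|\lesssim\sqrt m\,\lambda^{1+c}$. Thus both $\psi f_i$ and $\tilde\psi f_i$ equal $\lambda B_i-ma\phi_i$ up to $O(\lambda^{1+c})$ in the dual norm. Also $\|ma\phi_i\|\lesssim\lambda\sqrt m$ by (\ref{eq:range}). Taking $v=w_i$ in (\ref{eq:w}) then gives $\|w_i\|_m\lesssim\lambda\ell^{1/2}$.

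To identify the slow parts we use the two--scale test function $v^\sharp=v+\phi_j\partial_jv$, with $v$ slow. It satisfies $\|v^\sharp\|\lesssim\|v\|$, $\|v^\sharp\|_m\lesssim\ell^3\|v\|_m$, and
\[
\av{a\nabla\theta\cdot\nabla v^\sharp}=\ba\av{\nabla\theta\cdot\nabla v}
+\av{\nabla\theta\cdot(a\phi_j\nabla-\sigma_j\nabla^\perp)\partial_jv}.
\]
Hence $Q(\theta,v^\sharp)=\bar Q(\theta,v)+O(\ell^3/r)\|\theta\|_m\|v\|_m$, where $\bar Q$ is $Q$ with $\ba$ in place of $a$. The same holds for $Q(v^\sharp,w_i)$. The symbol of $\bar Q$ has modulus at least $c(m+k^2)$.

Tested with $v^\sharp$, the right side of (\ref{eq:w}) is $\lambda\av{B_iv}+O(\lambda)\|v\|_m$, by (\ref{eq:prod}). In the middle band the mass and the drift are relative corrections of order $1/r$. Therefore
\begin{equation}
\|\Pi w_i-\lambda(-\ba\Delta)^{-1}\Pi B_i\|_m\lesssim\lambda .
\label{eq:wmid}
\end{equation}

Tested with $v^\sharp$, the right side of (\ref{eq:th}) is
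\[
\av{-m\,\delta a\,v+m\lambda\phi_1v-\lambda^2\ba\phi_1\partial_1v}+O(\lambda^2r^{-c})\|v\|_m .
\]
Indeed, the remaining terms contain either a product covered by (\ref{eq:prod}), or $\lambda^2a\phi_1\phi_j\partial_1\partial_jv$, or $m\lambda a\phi_1\phi_j\partial_jv$. So at slow wave vectors $\theta$ equals
\[
\bar\theta=(m-\ba\Delta+\lambda\ba\partial_1)^{-1}\{\lambda(m+\lambda\ba\partial_1)\phi_1-m\,\delta a\}
\]
up to $O(\lambda^2r^{-c})$ in the norm $\|\cdot\|_m$. By (\ref{eq:range}) this error is $o(\lambda)$ in the norm $\|\cdot\|$. On a shell $|k|\sim\kappa$ we read off
\begin{gather}
\|\bar\theta\|_\kappa\lesssim\lambda\min(1,\lambda/\kappa),\quad
\|\bar\theta-\lambda\phi_1\|_\kappa\lesssim\lambda\min(1,\kappa^2/m)+\min(\kappa,m/\kappa),\label{eq:sh1}\\
\|\bar\theta-\lambda^2(-\Delta)^{-1}G_{11}\|_\kappa\lesssim\lambda^3/\kappa^2+m/\kappa
\qquad(\kappa\ge\lambda).\label{eq:sh2}
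\end{gather}
We use the second bound of (\ref{eq:sh1}) below the middle band and the first bound inside it. Above the band the norm of $\theta$ is at most $r\|\nabla\theta\|$, and that of $\phi_1$ is $O(\ell^{1/3})$. Altogether,
\begin{equation}
\|u+\lambda\Pi\phi_1\|\lesssim\lambda\ell^{1/3}.
\label{eq:u}
\end{equation}

\medskip\noindent{\it Small forces: the anisotropy.}
Equation (\ref{eq:psi}) with $v=w_i^2$ shows that
\[
\av{a\psi|\nabla w_i|^2}+\tfrac m2\av{(1+a\psi)w_i^2}={\cal B}(\psi w_i,w_i)=\av{\psi f_iw_i}.
\]
The other mass terms of (\ref{eq:Dm}) are $O(\lambda^2\ell^{1/2})$, and $\av{q_i\cdot\nabla w_i}=0$. Hence, with no sum over $i$,
\begin{equation}
D_i(m)=\av{\psi E_{ii}}+2\av{u\,q_i\cdot\nabla w_i}+\lambda\av{B_iw_i}+O(\lambda^2\ell^{1/2}).
\label{eq:three}
\end{equation}

For the first term put $Y=E_{11}-E_{22}$. We have $\av Y=\av{\phi_1Y}=0$, and $\lambda\av{\theta\phi_1Y}=o(\lambda^2)$ by (\ref{eq:prod}). Only $\av{\theta Y}$ is left. Wave vectors above the middle band contribute $O(\lambda^2\ell^{5/6})$ by (\ref{eq:shell}). Those below it contribute $O(\lambda^2\ell^{2/3})$ by (\ref{eq:sh1}). Inside the band we use (\ref{eq:sh2}), and obtain
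\[
\av{\psi Y}=\lambda^2(G_{11},Y)+O(\lambda^2\ell^{5/6}).
\]

In the second term we may replace $q_i$ by $\ba e_i$. To see it, let $P$ be a smooth cutoff to $|k|\le1/r$, equal to one for $|k|\le1/2r$. Then
\[
\av{(Pu)\nabla^\perp\sigma_i\cdot\nabla w_i}=-\av{\sigma_i\nabla^\perp Pu\cdot\nabla w_i}=o(\lambda^2).
\]
Up to $\lambda^{2-o(1)}$ in norm, $(1-P)u$ equals $-\lambda(1-P)\phi_1$. The field $(1-P)\phi_1$ is bounded by $C\ell^3$ and has norm $O(\ell^{1/3})$. Separating the event $|q_i|>\ell^{1/12}$ gives $\|(q_i-\ba e_i)(1-P)\phi_1\|\lesssim\ell^{5/12}$. With (\ref{eq:u}) and (\ref{eq:wmid}) we conclude that
\[
\av{u\,q_i\cdot\nabla w_i}=\lambda^2(G_{1i},B_i)+O(\lambda^2\ell^{11/12}).
\]

By (\ref{eq:shell}) and (\ref{eq:wmid}), the third term of (\ref{eq:three}) is $\lambda^2[B_i]^2/\ba+O(\lambda^2\ell^{5/6})$. Completing squares we get $D_1(m)-D_2(m)=\ba\lambda^2\{{\cal K}+O(\ell^{11/12})\}$, with
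\[
{\cal K}=(G_{11},Y/\ba)+[H_{11}+G_{11}-\delta a]^2-[H_{21}+G_{12}]^2-[G_{11}]^2+[G_{12}]^2 .
\]
This does not depend on $m$, so the same formula holds for $D_\parallel-D_\perp$.

Isotropy now turns ${\cal K}$ into a sum of squares. We have
\[
E_{ij}-\ba(\delta_{ij}+H_{ij}+G_{ji})=\nabla\cdot\{\phi_j(q_i-\ba e_i)\},
\]
whose seminorm $[\,\cdot\,]$ is $O(r^{-c})$ by (\ref{eq:prod}). Within this accuracy we may replace $E_{ij}/\ba$ by $\delta_{ij}+H_{ij}+G_{ji}$. Since $E$ is symmetric, we may also treat $\xi$ as symmetric. Let $\hat k=(\cos\vartheta,\sin\vartheta)$ and $\hat t=(-\sin\vartheta,\cos\vartheta)$, and write
\[
\hat k\cdot\xi\hat k=\alpha+\gamma,\qquad\hat t\cdot\xi\hat t=\alpha-\gamma,\qquad\hat t\cdot\xi\hat k=\zeta .
\]
The rows of $G$ are curl--free and those of $H$ are divergence--free. So $G_{ij}=-(\xi\hat k)_i\hat k_j$ and $H_{ij}=(\xi\hat t)_i\hat t_j$, which gives
\begin{gather*}
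G_{1j}=-\{(\alpha+\gamma)\cos\vartheta-\zeta\sin\vartheta\}\hat k_j,\qquad Y/\ba=-2\alpha\cos2\vartheta,\\
H_{11}+G_{11}=-\alpha\cos2\vartheta-\gamma,\qquad H_{21}+G_{12}=-\alpha\sin2\vartheta .
\end{gather*}
The joint spectrum of $\alpha,\gamma,\zeta,\delta a$ is rotation invariant, so we can average over $\vartheta$. Up to $o(1)$,
\[
{\cal K}=\tfrac12(\alpha+\gamma,\alpha)+[\delta a+\gamma]^2+\tfrac14[\zeta]^2-\tfrac14[\alpha+\gamma]^2 .
\]
With the orthogonality (\ref{eq:orth}) this becomes
\begin{equation}
\frac{D_\parallel-D_\perp}{D_0\lambda^2}
=[\delta a]^2+\tfrac14[\alpha]^2+\tfrac34[\gamma]^2+\tfrac14[\zeta]^2+O(\ell^{11/12}).
\label{eq:squares}
\end{equation}
The spectral density of $\delta a$ is smooth and equals $S$ at $k=0$, so $[\delta a]^2=S\ell/2\pi+O(\ell^{2/3})$. Each square is $O(\ell)$. This proves (\ref{eq:low}).

\medskip\noindent{\it Large forces.}
We return to (\ref{eq:mov}), and put $\epsilon=1/F$ and $s=Ft$. In this time the drift is $e_1-\epsilon\nabla U$ and the noise amplitude is $\sqrt{2\epsilon T}$. We need a renewal structure that is uniform as $\epsilon\to0$, and build it by the method of \cite{SZ,CZ}. Divide time into blocks $[10j,10j+10]$. By the Girsanov and It\^o formulas, the density $Z$ of a block with respect to free motion obeys
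\[
\ln Z=\frac{U_{\rm start}-U_{\rm end}}{2T}
+\int\Bigl(\frac{\partial_1U}{2T}+\frac{\epsilon\Delta U}{2}-\frac{\epsilon|\nabla U|^2}{4T}\Bigr)ds ,
\]
which is uniformly bounded. We may therefore mark each block {\it free} with a fixed probability $p>0$. A free block is drawn from free motion conditioned to stay within $1/2$ of its mean path. An unmarked block carries the remaining weight, which involves $U$ only along that block.

Call $j$ a {\it cut} if three conditions hold: block $j-1$ is free, the path before that block lies in $x_1\le X_1(10j)-5$, and the path after it lies in $x_1\ge X_1(10j)-1$. Given one cut, the conditions for other cuts involve only the corresponding side of the path. Unmarked blocks on opposite sides see independent potentials. The pieces between cuts are thus independent and identically distributed. The integrals over them of a bounded continuous function $h$ of $\nabla U$ and $\Delta U$ form a stationary $1$--dependent sequence.

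The durations of the pieces, and the first cut time, have uniform exponential tails. Indeed, let $d_j=\max_{s\le10j}X_1(s)-X_1(10j)$. For small $\epsilon$ the drift of $X_1$ exceeds $1/2$ and the noise is weak, whatever $U$. So the conditional mean of $e^{d_{j+1}}$ is at most $e^{d_j-4}+2$, and returns to $d_j\le4$ have exponential tails. At each return, $j+1$ is a cut with probability at least $p/2$. When it is not, the positive drift makes the time needed to observe the failure exponentially integrable. A geometric number of attempts suffices.

By Kolmogorov's maximal inequality for the sums over pieces, the variance of $\int_0^sh\,ds'$ divided by $2s$ converges to a limit $\sigma_h^2$, uniformly in $\epsilon$. Likewise the time average of $h$ converges uniformly to a limit $\bar h$. At fixed $s$ the path becomes straight as $\epsilon\to0$. Exchanging the limits,
\begin{equation}
\bar h\to\av h,\qquad\sigma_h^2\to\int_0^\infty{\rm Cov}\bigl(h(0),h(xe_1)\bigr)\,dx .
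\label{eq:GK}
\end{equation}

Along the drive, It\^o's formula for $U(X)$ gives, with $h=T\Delta U-|\nabla U|^2$,
\[
X_1-Ft=\sqrt{2T}\int_0^t\Bigl(e_1+\frac{\nabla U}{F}\Bigr)\cdot dW
+\frac1F\int_0^th\,dt'-\frac{U(X)-U(0)}{F}.
\]
Thus $V=F+\bar h/F$. The time average of $\partial_1U$ is $F-V$, so the first term has diffusion constant $T+O(F^{-2})$. The second has diffusion constant $\sigma_h^2/F^3$. The Cauchy--Schwarz inequality gives $D_\parallel=T+O(F^{-3/2})$.

Across the drive we use that, by isotropy, the mean displacement is parallel to the force at all times. Differentiating in the direction of the force with Girsanov's formula gives $\av{X_2W_2}=\sqrt{2T}\av{X_1}/F$. Squaring $X_2-\sqrt{2T}W_2=-\int\partial_2U\,dt$, we obtain the exact relation
\[
D_\perp=T\Bigl(\frac{2V}{F}-1\Bigr)+\frac{\sigma^2_{\partial_2U}}{F}.
\]
For $h=\partial_2U$ the covariance in (\ref{eq:GK}) is $\int|k|J_1(|k|x)x^{-1}d\nu_U$, with $J_1$ the Bessel function. Its integral over $x>0$ is $K$, which is positive because $U$ is not constant. This proves (\ref{eq:high}). The transverse mobility is $V/F$, so the transverse effective temperature is $T+K/F+o(1/F)$. The excess over $T$ has the form of the shaking temperature predicted perturbatively in \cite{KV}.

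\medskip\noindent{\it Zero temperature.}
We finally take $T=0$ and the wells of \cite{K}, without assuming independent collisions. The centers are the Poisson points of density $n\le1$ that have no neighbor within distance $2$. Well $i$ exerts the force $-s_i(x-x_i)$ in a unit disk. The depths $s_i\in(0,1]$ are independent and identically distributed.

For $F>s$, a vortex entering with impact parameter $\beta$ moves straight towards $x_i+Fe_1/s$ and leaves through the downstream half of the rim. Its passage time satisfies $\sqrt{1-\beta^2}/F\le\delta t\le2/(F-s)$ and diverges as $F\downarrow s$. The deflection is $|\delta x_2|=|\beta|(1-e^{-s\delta t})$, and energy balance gives the lag $F\delta t-\delta x_1=F^{-1}\int|\nabla U|^2dt$. Hence
\[
\frac{s|\beta|\sqrt{1-\beta^2}}{2F}\le|\delta x_2|\le\min(1,\delta x_1),\qquad
0\le F\delta t-\delta x_1\le\frac{2s^2}{F(F-s)} .
\]

The force depends only on the Poisson points within distance $3$ of the vortex. The motion renews exactly when this disk has been empty over the last $6$ units of path. A cycle consists of an exponential flight of mean length $1/6n$, until a point enters the disk at a uniform impact parameter, followed by an independent encounter that lasts until the next renewal. During an advance of $12$ units the disk sweeps a bounded area, and the encounter ends if no new point appears. So the length of an encounter and its number of points have uniform exponential tails, and it involves a single point with probability at least $c$.

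Let $(x_1,x_2)$ be the displacement in a cycle, $\tau$ its duration and $\Lambda=F\tau-x_1$ its total lag. By the renewal theorem,
\[
\frac{D_\parallel}{D_\perp}=\frac{\av{\{(1-V/F)x_1-(V/F)\Lambda\}^2}}{\av{x_2^2}},\qquad
1-\frac VF=\frac{\av\Lambda}{\av{x_1}+\av\Lambda}.
\]
The denominator lies between $c\av{s^2}/F^2$ and $C$. The numerator is at most $C\av{\Lambda^2}$, and at least the variance $(1-V/F)^2/(6n)^2$ due to the flight. A depth is independent of the event that its point is met, so Minkowski's inequality bounds $\av{\Lambda^2}$ by a constant times the mean square of the single--well bound. We obtain
\begin{equation}
\frac{c}{n^2}\Bigl(1-\frac VF\Bigr)^2\le\frac{D_\parallel}{D_\perp}
\le\frac{C}{\av{s^2}}\Bigl\langle\frac{s^4}{(F-s)^2}\Bigr\rangle ,
\label{eq:T0}
\end{equation}
with absolute constants.

For identical wells, $s=1$, we have $V\to0$ as $F\downarrow1$. For every sufficiently small $n>0$ the ratio therefore exceeds one near depinning, and it tends to zero at large force. It is continuous in $F$ by dominated convergence, since grazing encounters have probability zero. So the crossing of \cite{K} holds at positive density.

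Now let the depths have density proportional to $(1-s)^p$. For $F<1$ the vortex eventually enters a well with $s>F$ and stops. For $F\ge1$ the right side of (\ref{eq:T0}) is at most $12C/[p(p-1)]$. For large $p$, then, $D_\parallel<D_\perp$ throughout the moving phase, and there is no crossing.

\section{CONCLUSIONS}

At any positive temperature, a smooth, bounded, isotropic planar potential of finite range with $S>0$ stretches the diffusion front along a weak drive and across a strong one. The reversal requires neither dilute pins nor a depinning threshold. At weak drive it comes from long wavelength fluctuations of the medium, the same ones that produce long time tails in equilibrium \cite{EMDB}. In two dimensions these gain a logarithm over all local contributions, and Eq.~(\ref{eq:squares}) shows that their effect has a definite sign. At zero temperature, by contrast, the crossing depends on the distribution of pin depths.

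Our diffusion constants are averaged over the disorder, and the force below which (\ref{eq:low}) applies depends on $T$ and on the law of the potential. We have not shown that the crossing is unique, and we have not compared the two mobilities. Unbounded potentials and interacting vortices also remain open.

\begin{thebibliography}{99}
\bibitem{KV} A.E. Koshelev, V.M. Vinokur, Phys. Rev. Lett. 73 (1994) 3580.
\bibitem{GLD} T. Giamarchi, P. Le Doussal, Phys. Rev. Lett. 76 (1996) 3408.
\bibitem{K} A.B. Kolton, Pinning induced fluctuations on driven vortices, arXiv:cond-mat/0510075.
\bibitem{EK} F. El\'{\i}as, A.B. Kolton, Driven particle dispersion in narrow disordered racetracks, arXiv:2208.05031.
\bibitem{LF} S. Leitmann, T. Franosch, Phys. Rev. Lett. 118 (2017) 018001.
\bibitem{LSF} S. Leitmann, T. Schwab, T. Franosch, Phys. Rev. E 97 (2018) 022101.
\bibitem{Shen} L. Shen, Ann. Inst. H. Poincar\'e Probab. Statist. 39 (2003) 839.
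\bibitem{GMP} N. Gantert, P. Mathieu, A. Piatnitski, Comm. Pure Appl. Math. 65 (2012) 187; arXiv:1005.5665.
\bibitem{BX} A. Bou-Rabee, R. Xu, Quantitative Einstein relation for reversible diffusions in a random environment, arXiv:2605.26082.
\bibitem{MP} P. Mathieu, A. Piatnitski, Arch. Ration. Mech. Anal. 230 (2018) 277; arXiv:1601.02944.
\bibitem{KipV} C. Kipnis, S.R.S. Varadhan, Commun. Math. Phys. 104 (1986) 1.
\bibitem{AKM} S. Armstrong, T. Kuusi, J.-C. Mourrat, Invent. Math. 208 (2017) 999; arXiv:1602.00512.
\bibitem{DGO} M. Duerinckx, A. Gloria, F. Otto, Commun. Math. Phys. 377 (2020) 259.
\bibitem{GO} A. Gloria, F. Otto, The corrector in stochastic homogenization: optimal rates, stochastic integrability, and fluctuations, arXiv:1510.08290.
\bibitem{Meyers} N.G. Meyers, Ann. Scuola Norm. Sup. Pisa 17 (1963) 189.
\bibitem{SZ} A.-S. Sznitman, M. Zerner, Ann. Probab. 27 (1999) 1851.
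\bibitem{CZ} F. Comets, O. Zeitouni, Ann. Probab. 32 (2004) 880.
\bibitem{EMDB} M.H. Ernst, J. Machta, J.R. Dorfman, H. van Beijeren, J. Stat. Phys. 34 (1984) 477.
\end{thebibliography}

\end{document}
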